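\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BG}{B\overline{\Gamma}}
\newcommand{\BF}{B\Gamma^{\mathrm{fl}}}
\newcommand{\Diff}{\mathrm{Diff}_{+}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gv}{\mathrm{gv}}

\begin{document}
\title{Products of Thurston's foliations are rationally null-cobordant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thurston's foliations with varying Godbillon--Vey number span a copy of $\R$ in the third homology of Haefliger's classifying space in codimension one. We show that the product of any two of these classes vanishes in the sixth rational homology of the classifying space in codimension two. The main step is that the product, which is a priori only bi-additive, is bilinear over $\R$. The resulting null-cobordisms cannot be chosen in smooth families.
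\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine the rational cobordism classes of products of Thurston's codimension one foliations. We do this both for the product foliation and for the flag of foliations that a product carries. Technically, the paper rests on a pairing between cycles of diffeomorphisms of the circle and invariant functions, in which infinite sums make sense.

The question we answer is a special case of the problem whether characteristic classes classify smooth foliations up to cobordism. We do not solve that problem, even in dimension six, and we do not know that the special case has been posed in print. Subsection \ref{sub:products} explains why it is a natural test.

\subsection{Cobordism of foliations and Thurston's examples}

Let $\BG_q$ be Haefliger's classifying space for smooth foliations of codimension $q$ with framed normal bundle \cite{Hae}. Such a foliation of a closed oriented $n$-manifold has a class in $H_n(\BG_q;\Q)$. We call it \emph{rationally null-cobordant} if this class is zero. Equivalently, a disjoint union of $k\ge1$ copies of it bounds a compact oriented manifold with a framed Haefliger structure.

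The space $\BG_q$ is $(q+1)$-connected \cite{Th74}. The secondary classes of Bott and Haefliger \cite{BH} begin in degree $2q+1$. They are real valued, and Morita \cite{Mor} observed that one can multiply them over $\Q$ instead of $\R$. This gives further cobordism invariants, which he called discontinuous. We refer to \cite{NY} for a list of problems about $\BG_q$.

In codimension one the only secondary class is the Godbillon--Vey class $\gv$. Thurston \cite{Th72} showed that it takes every real value. One of his constructions, written up by Brooks \cite{Bott}, uses flat circle bundles over closed oriented surfaces. Their holonomy factors through the free product of the finite covering groups of $PSL_2(\R)$, amalgamated along the rotations. We call these examples \emph{Thurston foliations}, and we let
\[
\cT\subseteq H_3(\BG_1;\Q)
\]
be the span of their classes. Tsuboi \cite{Ts84} proved that $\gv:\cT\to\R$ is an isomorphism. Kitano, Mitsumatsu and Morita \cite{KMM} have recently lifted this copy of $\R$ to the real analytic category.

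\subsection{Products}\label{sub:products}

The product of foliations induces a map
\begin{equation}\label{eq:cross}
\R\otimes_\Q\R\cong\cT\otimes_\Q\cT\longrightarrow H_6(\BG_2;\Q).
\end{equation}
No characteristic class sees its image. Indeed, the secondary classes of $\BG_2$ have degrees $5$, $7$ and $8$, and their products over $\Q$ begin in degree $10$.

There is nevertheless a reason to expect a large image. If two Thurston foliations vary smoothly, with Godbillon--Vey numbers $a$ and $b$, then the form $a\,db-b\,da$ obstructs a smooth family of null-cobordisms of the products (Proposition \ref{prop:families}). This suggests a discontinuous invariant $a\wedge b\in\Lambda^2_\Q\R$ of foliations of codimension two. Our main result says that there is no such invariant.

\begin{theorem}\label{thm:main}
The map \eqref{eq:cross} is zero. Hence every product of two or more Thurston foliations is rationally null-cobordant.
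\end{theorem}

We deduce this from a finer statement. Let $\Gamma^{\mathrm{fl}}$ be the groupoid of germs of diffeomorphisms
\[
(x,y)\mapsto (f(x),g(x,y)),\qquad f'>0,\quad \partial_y g>0.
\]
It describes flags, consisting of a foliation of codimension one and a subfoliation of codimension two. The Jacobian matrices lie in a contractible group, so the product map factors as
\[
\BG_1\times\BG_1\to\BF\to\BG_2 .
\]

\begin{theorem}\label{thm:flag}
Let $x_i,y_i\in\cT$. Then $\sum_i x_i\times y_i$ vanishes in $H_6(\BF;\Q)$ if and only if $\sum_i\gv(x_i)\gv(y_i)=0$.
\end{theorem}

\subsection{The method and earlier work}

Because of the obstruction just mentioned, a proof cannot consist of finitely many operations that depend smoothly on $a$ and $b$. We expand $a$ in base four. Each digit gives a relation among smaller and smaller products, and each relation follows from bi-additivity. We realize all these relations at once, on a sequence of disjoint intervals in the $x$-direction converging to a point.

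Infinite repetition on shrinking supports is due to Mather \cite{Ma71}. Its smooth form, with rapidly decreasing amplitudes, was used by Sergeraert \cite{Se77} for the Reeb foliation and by Tsuboi \cite{Ts81} for flat circle bundles over the torus. These results, together with \cite{Ts84,KMM}, are the closest earlier work that we know. They concern codimension one and degree three.

Two things are needed in addition. First, Tsuboi's additivity of Thurston's classes must hold with functions and sequences in place of real numbers. We prove this by a computation in the style of Dennis and Stein \cite{DS}. Second, the foliation in the $y$-direction must be interpolated between the intervals without changing the homology class. This is the content of Lemma \ref{lem:local}.

The construction uses smooth cut-off functions in an essential way. We do not know whether Theorem \ref{thm:main} holds for the real analytic classes of \cite{KMM}.

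\subsection{Organization of the paper}

In Section \ref{sec:thurston} we construct Thurston's classes with coefficients in an algebra of functions or sequences. In Section \ref{sec:intervals} we pass from sequences of flat circle bundles to sequences of flat interval bundles. Section \ref{sec:pairing} introduces the pairing and the infinite sums. In Section \ref{sec:products} we prove the two theorems and discuss families. The Appendix contains the proof that two groups of sequences of diffeomorphisms are perfect.

Throughout, homology has rational coefficients, and the homology of a group is that of the underlying discrete group. For a vector space $V$ with an involution, $V^-$ denotes the $(-1)$-eigenspace. We write $S^1=\R/\Z$, and $T$ for the translation of $\R$ by $1$.

\section{Thurston's classes with coefficients}\label{sec:thurston}

In this section we associate to every element of a suitable algebra $R$ a two-dimensional homology class, additively and naturally in $R$.

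\subsection{Coefficient algebras}

A real sequence $(a_n)_{n\ge0}$ is \emph{rapid} if $n^ka_n$ is bounded for every $k$. Let $\cS$ be the algebra of rapid sequences. Note that $|a|^{\varepsilon}\in\cS$ for all $a\in\cS$ and $\varepsilon>0$.

For a subgroup $A\subseteq\Diff(S^1)$ let $C^\infty(S^1)^A$ be the algebra of smooth $A$-invariant functions. If $A$ is transitive, this is $\R$.

Let $G$ be the universal covering group of $SL_2(\R)$.

\begin{ddd}
A \emph{coefficient algebra} is one of the algebras $R=\cS$ or $R=C^\infty(S^1)^A$. In the first case, $G(R)$ is the group of sequences in $G$ whose distance from $1$ is rapid. In the second case, $G(R)$ is the group of smooth $A$-invariant maps $S^1\to G$.
\end{ddd}

A diffeomorphism $(G,1)\cong(\R^3,0)$ identifies $G(R)$ with $R^3$. With the topology of uniform convergence, $G(R)$ is therefore a contractible and locally contractible topological group.

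Let $u(x)$, $l(y)$, $t(s)$ be the one-parameter subgroups of $G$ over
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad
\begin{pmatrix}e^{s}&0\\0&e^{-s}\end{pmatrix}.
\]
For $x,y,s\in R$ they give elements of $G(R)$ satisfying
\begin{equation}\label{eq:torus}
t(s)u(x)t(-s)=u(e^{2s}x),\qquad t(s)l(y)t(-s)=l(e^{-2s}y).
\end{equation}
If $p:=1+xy$ is everywhere positive, then also
\begin{equation}\label{eq:gauss}
u(x)\,l(y)=l(y/p)\,t(\log p)\,u(x/p).
\end{equation}
Indeed, this holds for matrices, and the set $\{1+xy>0\}\subset\R^2$ is connected. Every element of $G(R)$ near $1$ is uniquely of the form $l(y)t(s)u(x)$ with small $x,y,s$.

Let $\sigma$ be the involution of $G$ which lifts conjugation by $\mathrm{diag}(1,-1)$. It fixes $t(s)$ and inverts $u(x)$ and $l(y)$.

\subsection{The action of the reflection}

\begin{prop}\label{prop:sl2}
For every coefficient algebra $R$ the group $G(R)$ is perfect, and $H_2(G(R))^-=0$.
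\end{prop}

\begin{proof}
Put $\kappa_s:=e^{2s}-1$. We call $s\in R$ \emph{admissible} for $x\in R$ if $s>0$ everywhere and $x/\kappa_s^2\in R$. Finitely many elements $x_i$ have a common admissible $s$. For functions we take $s=1$, and for sequences $s_n=(2^{-n}+\sum_i|x_{i,n}|)^{1/3}$.

By \eqref{eq:torus}, all $u(x)$ and $l(y)$ are commutators. Every element of $R$ is a product of two elements, so by \eqref{eq:gauss} every $t(s)$ is a product of commutators. These elements generate the connected group $G(R)$, which is thus perfect.

Let $V:=H_2(G(R))^-$. Push out the universal central extension along the projection $H_2(G(R);\Z)\to V$ to get
\[
0\to V\to E\to G(R)\to1 .
\]
Then $\sigma$ lifts to an involution of $E$ acting by $-1$ on $V$. It suffices to show that this extension splits, since the projection is then zero, while its image spans $V$.

\emph{Lifting the torus.} Since $2$ is invertible on $V$, each $t(s)$ has a unique $\sigma$-invariant lift $\hat t(s)$. By uniqueness, $\hat t$ is a homomorphism.

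\emph{Lifting the unipotent groups.} The commutator of lifts of $u(x)$ and $u(x')$ lies in $V$ and is bi-additive. It is unchanged by $(x,x')\mapsto(-x,-x')$. So it is $\sigma$-invariant, hence zero, and the preimage $\hat U$ of $u(R)$ is abelian.

Let $\Delta_s$ be the endomorphism of $\hat U$ given by the commutator with $\hat t(s)$. It kills $V$ and lifts multiplication by $\kappa_s$. For $s$ admissible for $x$ we set
\[
\hat u(x):=\Delta_s\big(\text{any lift of }u(x/\kappa_s)\big).
\]
If $s'$ is admissible as well, then $x/(\kappa_s\kappa_{s'})\in R$. The two candidates for $\hat u(x)$ are the images of a lift of $u(x/(\kappa_s\kappa_{s'}))$ under $\Delta_s\Delta_{s'}$ and $\Delta_{s'}\Delta_s$, so they agree. It follows that $\hat u$ is a homomorphism, that $\sigma\hat u(x)=\hat u(-x)$, and that $\hat u,\hat t$ satisfy \eqref{eq:torus}. We construct $\hat l$ in the same way, using $\hat t(-s)$.

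\emph{The remaining relation.} For $p=1+xy>0$ define $c(x,y)\in V$ by
\begin{equation}\label{eq:c}
\hat u(x)\,\hat l(y)=c(x,y)\cdot\hat l(y/p)\,\hat t(\log p)\,\hat u(x/p).
\end{equation}
Applying $\sigma$, respectively conjugation by $\hat t(\frac12\log p)$, we obtain
\[
c(-x,-y)=c(x,y)^{-1},\qquad c(px,y/p)=c(x,y).
\]
With the help of \eqref{eq:torus}, we can rearrange \eqref{eq:c} in two ways:
\begin{align*}
\hat u(-x)\,\hat l(y/p)&=c(x,y)^{-1}\cdot\hat l(y)\,\hat t(-\log p)\,\hat u(-px),\\
\hat u(x/p)\,\hat l(-y)&=c(x,y)^{-1}\cdot\hat l(-py)\,\hat t(-\log p)\,\hat u(x).
\end{align*}
Since $1-xy/p=1/p$, these are again instances of \eqref{eq:c}. They give
\[
c(-x,y/p)=c(x,y)^{-1},\qquad c(x/p,-y)=c(x,y)^{-1}.
\]
We apply the second of these identities to the pair $(-x,y/p)$ and find
\[
c(x,y)=c(-x,y/p)^{-1}=c(-px,-y/p)=c(-x,-y)=c(x,y)^{-1}.
\]
As $V$ is torsion free, $c$ is trivial.

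The relations \eqref{eq:torus} and \eqref{eq:gauss} determine the multiplication near $1$. Hence $l(y)t(s)u(x)\mapsto\hat l(y)\hat t(s)\hat u(x)$ is a local homomorphism. Since $G(R)$ is simply connected, it extends to a homomorphism $G(R)\to E$ by the monodromy principle. This is the required splitting.
\end{proof}

\subsection{The amalgam}

Let $\Lambda$ be the group of diffeomorphisms of $\R$ which commute with $T$. The action of $G$ on the universal cover of the projective line gives a homomorphism $\rho_1:G\to\Lambda$. We choose the coordinate such that the lifted rotations $k(a)$, $a\in\R$, act by $y\mapsto y+a$, and such that $\sigma$ corresponds to conjugation by $y\mapsto-y$. We define a second action by
\[
\rho_2(g)(y):=\tfrac12\rho_1(g)(2y).
\]

For a coefficient algebra $R$ let
\[
\Pi(R):=G(R)*_RG(R),
\]
where $a\in R$ is sent to $k(a)$ in the first factor and to $k(2a)$ in the second. The actions $\rho_1$ and $\rho_2$ combine to $\rho:\Pi(\R)\to\Lambda$.

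The involution $\sigma$ acts on $\Pi(R)$, and by $-1$ on the subgroup $R$. By Proposition \ref{prop:sl2}, the boundary map of the Mayer--Vietoris sequence is an isomorphism
\[
\partial:H_2(\Pi(R))^-\xrightarrow{\ \cong\ }H_1(R)=R.
\]

\begin{ddd}
We let $\mu:R\to H_2(\Pi(R))^-$ be the inverse of $\partial$.
\end{ddd}

The map $\mu$ is additive. By naturality of the Mayer--Vietoris sequence, it commutes with inclusions of algebras of functions and with pull-back along diffeomorphisms of $S^1$. It also commutes with the following three operations on sequences:
\begin{enumerate}
\item multiplication by an \emph{idempotent} $e$, by which we mean an arbitrary sequence of zeros and ones;
\item the right shift $S^*(a_0,a_1,\dots):=(0,a_0,a_1,\dots)$;
\item the inclusion $j:\R\to\cS$, $j(a):=(a,0,0,\dots)$.
\end{enumerate}
We use the same letters for the corresponding homomorphisms between groups of sequences, where the neutral element takes the place of $0$.

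Let $\tau:H_2(\Diff(S^1))\to H_3(\BG_1)$ send a flat circle bundle over a surface to the class of its total space. We also write $\tau$ for the induced map on $H_2(\Lambda)$.

\begin{ddd}
For $a\in\R$ we set $m(a):=\tau(\rho_*\mu(a))\in\cT$.
\end{ddd}

We use the following known facts only to identify these classes with all of $\cT$.

\begin{theorem}[{Thurston, Tsuboi; see \cite{Bott,Ts84} and \cite[\S\S2, 5]{KMM}}]\label{thm:TT}
The map $\gv:\cT\to\R$ is an isomorphism. There is a constant $\gamma\ne0$ such that $\gv(\tau\rho_*z)=\gamma\cdot\partial z$ for all $z\in H_2(\Pi(\R))$.
\end{theorem}

Thus $m:\R\to\cT$ is an isomorphism, and $\gv(m(a))=\gamma a$.

\begin{lem}\label{lem:mirror}
The involution $\sigma$ of $\BG_1$ which reverses the coorientation fixes $m(a)$.
\end{lem}

\begin{proof}
Two flat circle bundles whose holonomies are conjugate by $y\mapsto-y$ are isomorphic by a fibrewise reflection. This reverses both the orientation and the coorientation. Hence $\tau\rho_*(\sigma z)=-\sigma\tau\rho_*(z)$. Now use $\sigma\mu(a)=-\mu(a)$.
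\end{proof}

\section{From circles to intervals}\label{sec:intervals}

A one-dimensional transversal has room for infinitely many intervals, but not for infinitely many circles. In this section we cut the circles open. We follow Mather \cite{Ma73}, keeping track of the size of the diffeomorphisms.

\subsection{Groups of rapid sequences}

For a compact interval $J\subset\R$ let $D(J)$ be the group of diffeomorphisms of $\R$ supported in $J$, and put $D:=\bigcup_JD(J)$. Let $\cH$ be the group of diffeomorphisms of $\R$ which, for some $L$, are the identity on $(-\infty,-L]$ and agree with an element of $\Lambda$ on $[L,\infty)$.

\begin{ddd}
We let $\Lambda_\cS$, $D_\cS(J)$, $D_\cS$ and $\cH_\cS$ be the groups of sequences $(f_n)$ in $\Lambda$, $D(J)$, $D$ and $\cH$ for which $\|f_n-\id\|_{C^r(\R)}$ is rapid for every $r$. In the last two cases we require that $J$, respectively $L$, can be chosen independently of $n$.
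\end{ddd}

Each of these groups is generated by sequences which are $C^1$-close to the identity for all $n$. Such a sequence can be cut off by the formula $\id+\chi\cdot(f_n-\id)$ with a fixed function $\chi$. This has two consequences. First, we have an exact sequence
\begin{equation}\label{eq:ext}
1\to D_\cS\to\cH_\cS\rtimes\langle T\rangle\to\Lambda_\cS\times\langle T\rangle\to1 ,
\end{equation}
where $T$ acts by conjugation. Second, an element of $\cH_\cS$ agrees on any given compact interval with an element of $D_\cS$. So $\cH_\cS$ acts trivially on the homology of $D_\cS$.

\begin{prop}\label{prop:perfect}
The group $D_\cS$ is perfect.
\end{prop}

The proof is given in the Appendix.

\subsection{The transgression}

By Proposition \ref{prop:perfect}, the row $E^2_{*,1}$ of the Hochschild--Serre spectral sequence of \eqref{eq:ext} vanishes. The transgression is therefore a homomorphism to the coinvariants,
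\[
d^3:H_3(\Lambda_\cS\times\langle T\rangle)\longrightarrow H:=H_2(D_\cS)_T .
\]

\begin{ddd}
We define $\alpha:\cS\to H$ by $\alpha(a):=d^3(\rho_*\mu(a)\times[T])$.
\end{ddd}

The map $\alpha$ is additive, and it commutes with idempotents and with $S^*$. The same construction with single diffeomorphisms gives $\alpha_0:\R\to H_2(D)$. Here $D$ is perfect, being a retract of $D_\cS$, and $T$ acts trivially on its homology. We have $\alpha\circ j=j_*\circ\alpha_0$.

We identify $\R$ with an open arc of $S^1$, so that $D\subset\Diff(S^1)$.

\begin{lem}\label{lem:trans}
There is a sign $\epsilon$ such that $\tau(\alpha_0(a))=\epsilon\, m(a)$ for all $a\in\R$.
\end{lem}

\begin{proof}
Put $z:=\rho_*\mu(a)$. By the definition of the transgression, there is a class in $H_3(\cH\rtimes\langle T\rangle,D)$ which projects to $z\times[T]$ and has boundary $\alpha_0(a)$. We represent a multiple of it by a compact oriented $3$-manifold $(X,\partial X)$. The action of $\cH\rtimes\langle T\rangle$ on $\R$ gives a flat $\R$-bundle over $X$. Near the end $+\infty$ of the fibres it agrees with a flat bundle with group $\Lambda\times\langle T\rangle$. Near $-\infty$ it agrees with one with group $\langle T\rangle$. Over $\partial X$, both of these are trivialized.

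Choose sections $s_\pm$ near the two ends which are constant over $\partial X$. The boundary of the region between them is null-homologous in $\BG_1$. Along $s_\pm(\partial X)$ the classifying map is constant. So this boundary is the sum of three cycles.

The cycle $s_+(X)$ gives the image of $z\times[T]$, which is $\tau(z)$ up to sign because $\R/\langle T\rangle=S^1$. The cycle $s_-(X)$ comes from $H_3(\langle T\rangle)=0$. The interval bundle over $\partial X$ gives $\tau(\alpha_0(a))$ up to sign, since on the complementary part of the circle bundle the foliation is pulled back from an interval. All signs depend only on orientation conventions.
\end{proof}

\section{The pairing with invariant functions}\label{sec:pairing}

In this section we let the Thurston foliation in the $y$-direction depend on $x$. Its parameter becomes a function which is invariant under the holonomy in the $x$-direction.

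\subsection{Definition of the pairing}

Let $A\subseteq\Diff(S^1)$ be a subgroup and $R:=C^\infty(S^1)^A$. An element $g\in\Pi(R)$ has a value $g(x)\in\Pi(\R)$ at each $x\in S^1$. Since $g(f(x))=g(x)$ for $f\in A$, the formula
\[
(f,g)\cdot(x,y):=\big(f(x),\,\rho(g(x))(y)\big)
\]
defines a smooth action of $A\times\Pi(R)$ on $S^1\times S^1$. Its germs lie in $\Gamma^{\mathrm{fl}}$. Taking total spaces of flat torus bundles, we get a map $H_4(A\times\Pi(R))\to H_6(\BF)$.

\begin{ddd}
For $\xi\in H_2(A)$ and $b\in R$ we let $\langle\xi,b\rangle\in H_6(\BF)$ be the image of $\xi\times\mu(b)$.
\end{ddd}

The pairing is bi-additive. By naturality of $\mu$, it does not change if we enlarge $A$ to a group which still preserves $b$. If $b$ is constant, the action is a product action. With the product orientation this gives
\begin{equation}\label{eq:const}
\langle\xi,b\rangle=\tau(\xi)\times m(b),\qquad b\in\R .
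\end{equation}
For $\varphi\in\Diff(S^1)$ let $\varphi_*\xi\in H_2(\varphi A\varphi^{-1})$ be the conjugate class. Conjugating the action by $\varphi\times\id$ shows that
\begin{equation}\label{eq:conj}
\langle\varphi_*\xi,b\rangle=\langle\xi,b\circ\varphi\rangle
\end{equation}
whenever $b\circ\varphi$ is $A$-invariant.

\subsection{Locality}

We now specify the identification of $\R$ with an open arc $(x_-,x_+)$ of $S^1$. We choose a coordinate $v:(x_-,x_+)\to\R$ which equals $\pm e^{1/|x-x_\pm|}$ near $x_\pm$. The derivatives of $v$ with respect to $x$ grow at most polynomially in $|v|$. Those of $x$ with respect to $v$ are bounded. This implies the following.
\begin{enumerate}
\item A Schwartz function on $\R$ extends by zero to a smooth function on $S^1$.
\item A diffeomorphism $f$ of $\R$ for which $f-\id$ is a Schwartz function extends by the identity to a diffeomorphism of $S^1$. Indeed, $x\circ f-x$ is a Schwartz function.
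\item The translation $T$ extends by the identity as well, because the vector field $\partial_v$ vanishes to infinite order at $x_\pm$.
\end{enumerate}

\begin{lem}\label{lem:local}
We have $\langle\xi,w\rangle=0$ for all $\xi\in H_2(A)$ in each of the following cases.
\begin{enumerate}
\item The function $w$ is supported in the interior of a closed arc which $A$ fixes pointwise.
\item We have $w(v)=\sum_nb_n\psi(v-Nn)$ with $b\in\cS$. Here $\psi$ is a smooth function supported in the interior of a compact interval $I$ of length less than $N$, and $A$ fixes $I+Nn$ pointwise whenever $b_n\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $w=c\circ\varphi-c$, where $c$ is $A$-invariant and $\varphi$ commutes with $A$. Then \eqref{eq:conj} gives $\langle\xi,w\rangle=0$. We construct such $c$ and $\varphi$.

In the second case, choose a smooth function $\omega$ supported in $I$ with $\omega(v)=v$ on an interval containing the support of $\psi$. For a constant $M>0$ put $M_n:=M|b_n|^{1/2}$ and
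\[
c(v):=\sum_{b_n\ne0}M_n\,\omega(v-Nn),\qquad
\varphi(v):=v+\sum_{b_n\ne0}\frac{b_n}{M_n}\,\psi(v-Nn).
\]
Both sums are Schwartz functions, and $\varphi$ is a diffeomorphism if $M$ is large. At the points moved by $A$, the function $c$ vanishes and $\varphi$ is the identity. So $c$ is $A$-invariant and $\varphi$ commutes with $A$. By construction, $c\circ\varphi-c=w$.

In the first case we use the same formulas with a single summand, in a coordinate on the given arc.
\end{proof}

\subsection{Infinite sums}

Fix an integer $L\ge1$ and put $N:=2L+4$. Choose a smooth function $\chi$ which equals $1$ on $[-L-\frac12,L+\frac12]$ and has support in $(-L-1,L+1)$. We define a homomorphism
\[
\iota:D_\cS([-L,L])\to\Diff(S^1),\qquad \iota(f):=\prod_{n\ge0}T^{Nn}f_nT^{-Nn}.
\]
The factors have disjoint supports, and $\iota(f)-\id$ is a Schwartz function. For $b\in\cS$ the function
\[
\tilde b(v):=\sum_{n\ge0}b_n\,\chi(v-Nn)
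\]
is invariant under the image of $\iota$.

\begin{ddd}
For $\xi\in H_2(D_\cS([-L,L]))$ and $b\in\cS$ we set
\[
\Phi_L(\xi,b):=\langle\iota_*\xi,\tilde b\rangle\in H_6(\BF).
\]
\end{ddd}

One should think of $\Phi_L(\xi,b)$ as the sum of all the products $\tau(\xi_n)\times m(b_n)$. The next proposition lists the properties of a sum that we need. We write $S$ for the left shift, $(Sb)_n=b_{n+1}$.

\begin{prop}\label{prop:sum}
The bi-additive map $\Phi_L$ satisfies:
\begin{enumerate}
\item $\Phi_L(T_*\xi,b)=\Phi_L(\xi,b)$ for $\xi\in H_2(D_\cS([-L,L-1]))$;
\item $\Phi_L(e_*\xi,(1-e)b)=0$ for every idempotent $e$;
\item $\Phi_L(S^*\xi,b)=\Phi_L(\xi,Sb)$;
\item $\Phi_L(j_*\xi,j(b))=\tau(\xi)\times m(b)$ for $\xi\in H_2(D([-L,L]))$ and $b\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
1. By \eqref{eq:conj}, the difference of the two sides is $\langle\iota_*\xi,\tilde b\circ T-\tilde b\rangle$. The function $\chi\circ T-\chi$ is a sum of two functions, supported in $[-L-2,-L-\frac12]$ and in $[L-\frac12,L+1]$. Small neighbourhoods of these intervals are disjoint from $[-L,L-1]+N\Z$. So the second case of Lemma \ref{lem:local} applies to both summands.

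2. The image of $\iota\circ e$ fixes $[-L-\frac32,L+\frac32]+Nn$ pointwise if $e_n=0$. We apply the second case of the lemma with $\psi=\chi$.

3. We have $\iota(S^*f)=T^N\iota(f)T^{-N}$ and $\tilde b\circ T^N=\widetilde{Sb}+b_0\,\chi\circ T^N$. The claim follows from \eqref{eq:conj} and the first case of the lemma, applied to $b_0\,\chi\circ T^N$.

4. The left-hand side is $\langle\xi,b\chi\rangle$. The function $b(1-\chi)$ on $S^1$ vanishes near $[-L,L]$. By the first case of the lemma we may thus replace $b\chi$ by the constant $b$. Then we use \eqref{eq:const}.
\end{proof}

\section{Products}\label{sec:products}

In this section we prove the results of the introduction. The remaining ingredient is an elementary identity for rapid sequences.

\subsection{An identity in $\cS\otimes\cS$}

Let $\cN\subseteq\cS\otimes_\Z\cS$ be the subgroup generated by the elements
\begin{equation}\label{eq:gens}
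ef\otimes(1-e)g\qquad\text{and}\qquad S^*f\otimes g-f\otimes Sg,
\end{equation}
where $f,g\in\cS$ and $e$ is an idempotent. We write $\equiv$ for congruence modulo $\cN$.

\begin{lem}\label{lem:digits}
For all $a,b\in\R$ we have $j(a)\otimes j(b)\equiv j(1)\otimes j(ab)$.
\end{lem}

\begin{proof}
The generators of the first kind give $ef\otimes g\equiv ef\otimes eg\equiv f\otimes eg$. Since $f=j(f_0)+S^*Sf$, we obtain
\begin{equation}\label{eq:peel}
f\otimes g\equiv j(f_0)\otimes j(g_0)+Sf\otimes Sg .
\end{equation}

The assertion is additive in $a$ and clear for integers. So let $0\le a<1$. Define $a_n\in[0,1)$ and digits $d_n\in\{0,1,2,3\}$ by
\[
a_0:=a,\qquad 4a_n=d_n+a_{n+1}.
\]
Consider the rapid sequences $r_n:=2^{-n}$ and $f_n:=2^{-n}a_n$, and put
\[
X:=f\otimes br-r\otimes bf .
\]
By \eqref{eq:peel},
\begin{equation}\label{eq:X}
X\equiv j(a)\otimes j(b)-j(1)\otimes j(ab)+\big(Sf\otimes b\,Sr-Sr\otimes b\,Sf\big).
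\end{equation}
With $h:=r/2$ we have $Sr=h$ and $Sf=2f-dh$. The bracket in \eqref{eq:X} therefore equals
\[
X-\big(dh\otimes bh-h\otimes d\,bh\big).
\]
The sequence $d$ is a sum of three idempotents, so $dh\otimes bh\equiv h\otimes d\,bh$. Hence the bracket is congruent to $X$, and the lemma follows from \eqref{eq:X}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:flag} and \ref{thm:main}}

\begin{prop}\label{prop:bilinear}
For all $a,b\in\R$ we have $m(a)\times m(b)=m(1)\times m(ab)$ in $H_6(\BF)$.
\end{prop}

\begin{proof}
Let $H^L$ be the quotient of $H_2(D_\cS([-L,L]))$ by the classes $T_*\xi-\xi$ with $\xi\in H_2(D_\cS([-L,L-1]))$. Then $H$ is the colimit of the $H^L$, compatibly with idempotents and with $S^*$. By Proposition \ref{prop:sum},\,1, we can view $\Phi_L$ as a map $H^L\otimes\cS\to H_6(\BF)$.

By Lemma \ref{lem:digits}, $j(a)\otimes j(b)-j(1)\otimes j(ab)$ is a finite sum of elements \eqref{eq:gens}. We apply $\alpha\otimes\id$. Since $\alpha$ commutes with $e$, $S^*$ and $j$, the element
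\[
j_*\alpha_0(a)\otimes j(b)-j_*\alpha_0(1)\otimes j(ab)\ \in\ H\otimes\cS
\]
is a finite sum of elements $e_*\xi\otimes(1-e)g$ and $S^*\xi\otimes g-\xi\otimes Sg$. Choose representatives of the finitely many homology classes involved. For large $L$ the identity then holds in $H^L\otimes\cS$.

We apply $\Phi_L$. By parts 2 and 3 of Proposition \ref{prop:sum}, the finite sum is mapped to zero. By part 4,
\[
\tau(\alpha_0(a))\times m(b)=\tau(\alpha_0(1))\times m(ab).
\]
Lemma \ref{lem:trans} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
By Theorem \ref{thm:TT} we can write $x_i=m(a_i)$ and $y_i=m(b_i)$. Proposition \ref{prop:bilinear} gives
\[
\sum_ix_i\times y_i=m(1)\times m\Big(\sum_ia_ib_i\Big).
\]
This vanishes if $\sum_i\gv(x_i)\gv(y_i)=\gamma^2\sum_ia_ib_i$ does.

For the converse we use one of the characteristic classes of flags \cite{Fei}. Let $\omega_1$ and $\omega$ be defining forms for the foliations of codimension one and two, with $d\omega_1=\beta_1\wedge\omega_1$ and $d\omega=\beta\wedge\omega$. Then $(d\beta_1)^2=0$ and $d\beta_1\wedge(d\beta)^2=0$. The closed form $\beta_1\wedge d\beta_1\wedge\beta\wedge d\beta$ represents a class in $H^6(\BF;\R)$. On a product we can take $\beta=\beta_1+\beta_2$, where $\beta_2$ belongs to the second factor. The form becomes $\beta_1\wedge d\beta_1\wedge\beta_2\wedge d\beta_2$. So the class takes the value $\gv(x)\gv(y)$ on $x\times y$.
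\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A rotation deforms the normal frame $(e_1,e_2)$ of a product into $(e_2,-e_1)$. Hence the product map $\BG_1\times\BG_1\to\BG_2$ is homotopic to its composition with $(x,y)\mapsto(y,\sigma x)$. The classes $m(a)$ have odd degree, so Lemma \ref{lem:mirror} gives
\[
m(a)\times m(b)=-\,m(b)\times m(a)\qquad\text{in }H_6(\BG_2).
\]
By Proposition \ref{prop:bilinear}, both products equal $m(1)\times m(ab)$. They therefore vanish. The statement about more than two factors follows from the associativity of the product.
\end{proof}

\subsection{Families}

We finally show that the use of digits in Lemma \ref{lem:digits} cannot be replaced by a construction depending smoothly on $a$ and $b$.

Consider a smooth one-parameter family of cooriented foliations of codimension two, with defining forms $\omega_t$ and $d\omega_t=\beta_t\wedge\omega_t$. Kotschick \cite[\S5]{Kot}, extending work of Gelfand, Feigin and Fuks \cite{GFF}, showed that
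\[
\dot\beta_t\wedge\beta_t\wedge(d\beta_t)^2
\]
is closed, and that its cohomology class $TGV_t$ depends only on the family.

\begin{prop}\label{prop:families}
For $i=1,2$ let $\mathcal F_{i,t}$ be smooth families of cooriented codimension one foliations of closed oriented $3$-manifolds $M_i$, with Godbillon--Vey numbers $g_i(t)$. For the family of product foliations we have
\[
\langle TGV_t,[M_1\times M_2]\rangle=\dot g_1g_2-g_1\dot g_2 .
\]
This number vanishes if the products are rationally null-cobordant in a smooth family, in the following sense. There are a compact oriented manifold $W$ bounded by $k\ge1$ copies of $M_1\times M_2$, a manifold $U$ with a smooth family of cooriented foliations of codimension two, and a smooth map $W\to U$ which on $\partial W$ is transverse to these foliations and induces $\mathcal F_{1,t}\times\mathcal F_{2,t}$.
\end{prop}

\begin{proof}
On the product we take $\beta=\beta_1+\beta_2$. For reasons of degree,
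\[
\dot\beta\wedge\beta\wedge(d\beta)^2
=2\,(\dot\beta_1\wedge d\beta_1)\wedge(\beta_2\wedge d\beta_2)
-2\,(\beta_1\wedge d\beta_1)\wedge(\dot\beta_2\wedge d\beta_2).
\]
Integration by parts gives $\dot g_i=2\int_{M_i}\dot\beta_i\wedge d\beta_i$, and the formula follows. In the situation of the second assertion, $TGV_t$ is the restriction of a class on $W$, so it vanishes on $[\partial W]$.
\end{proof}

Thurston's construction provides smooth families with $\dot g_1\neq0$ \cite{Bott}. For the second factor we take a constant family with $g_2\ne0$. Together with Theorem \ref{thm:main} this gives the following.

\begin{kor}
There is a smooth one-parameter family of framed codimension two foliations of a closed $6$-manifold such that every member is rationally null-cobordant, while over no interval of parameters is the family rationally null-cobordant as a smooth family.
\end{kor}

\appendix
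\section{Perfectness of the groups of sequences}

Here we prove Proposition \ref{prop:perfect}. We write $T_\theta$ for the translation by $\theta\in\R$. The only analytic input is the following form of Herman's theorem \cite{Her}; see \cite{HT} for the formulation with smooth dependence.

\begin{theorem}[Herman]\label{thm:herman}
There are $\theta\in\R$, a neighbourhood $\mathcal U$ of the identity in $\Lambda$ for the $C^\infty$-topology, and a smooth map $(\lambda,h):\mathcal U\to\R\times\Lambda$ sending $\id$ to $(0,\id)$, such that
\[
f=T_{\lambda(f)}\circ h(f)\circ T_\theta\circ h(f)^{-1}\circ T_{-\theta}\qquad\text{for all }f\in\mathcal U .
\]
\end{theorem}

The first lemma uses the rolling-up device of Mather \cite{Ma74}.

\begin{lem}\label{lem:roll}
For every $\theta\in\R$, conjugation by $T_\theta$ acts trivially on the abelianizations of $\Lambda_\cS$ and $D_\cS$.
\end{lem}

\begin{proof}
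Let $f=(f_n)$ belong to one of these groups. By a diagonal argument there is a positive rapid sequence $\delta$ with $\|f_n-\id\|_{C^r}=O(\delta_n)$ for every $r$. Put
\[
N_n:=\lceil\delta_n^{-1/2}\rceil,\qquad s_n:=T_{\theta/N_n},\qquad
F_n:=f_n\cdot s_nf_ns_n^{-1}\cdots s_n^{N_n-1}f_ns_n^{1-N_n}.
\]
The linear isotopy from $\id$ to $f_n$ is generated by a time-dependent vector field of $C^r$-norm $O(\delta_n)$. So $F_n$ is the time-one map of a vector field of $C^r$-norm $O(N_n\delta_n)=O(\delta_n^{1/2})$. Hence $F=(F_n)$ belongs to the same group as $f$. We have
\[
f\cdot sFs^{-1}=F\cdot T_\theta fT_{-\theta}.
\]
Since $s=(s_n)\in\Lambda_\cS$, this proves the claim for $\Lambda_\cS$. For $D_\cS$ we cut off $s$ outside a large compact interval, which does not change $sFs^{-1}$.
\end{proof}

\begin{lem}\label{lem:periodic}
The group $\Lambda_\cS$ is perfect.
\end{lem}

\begin{proof}
The group is generated by sequences $f$ with all $f_n\in\mathcal U$. A smooth map of Fr\'echet spaces satisfies a local Lipschitz estimate for each seminorm of the target. So $(\lambda(f_n))\in\cS$ and $(h(f_n))\in\Lambda_\cS$. By Theorem \ref{thm:herman} and Lemma \ref{lem:roll}, $f$ has the same class in the abelianization as the sequence of translations $T_{\lambda(f_n)}$. The latter lies in the image of $G(\cS)$, which is perfect by Proposition \ref{prop:sl2}.
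\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perfect}]
For $F\in\cH_\cS$ the element $F^{-1}\cdot TFT^{-1}$ lies in $D_\cS$. Let $\Psi(F)$ be its class in the abelianization of $D_\cS$. Since $\cH_\cS$ acts trivially on this abelianization, $\Psi$ is a homomorphism. It vanishes on $D_\cS$ by Lemma \ref{lem:roll}. It therefore factors through $\Lambda_\cS$, and it is zero by Lemma \ref{lem:periodic}.

Let $f\in D_\cS(J)$ with $J$ of length less than $1$. Then $F:=\prod_{i\ge0}T^ifT^{-i}$ lies in $\cH_\cS$, and $\Psi(F)$ is the class of $f^{-1}$. So $f$ is a product of commutators.

It remains to see that such elements generate $D_\cS$. Let $f\in D_\cS(J)$ for an arbitrary $J$. Choose smooth functions $\chi_0=0,\chi_1,\dots,\chi_k$ with $\chi_k=1$ on $J$, such that each $\chi_i-\chi_{i-1}$ is supported in an interval of length $\frac12$. We may assume that all $f_n$ are so close to the identity that $g_i:=\id+\chi_i\cdot(f-\id)$ is a sequence of diffeomorphisms. Then $f=\prod_{i=1}^kg_{i-1}^{-1}g_i$, and the $i$-th factor is supported in the support of $\chi_i-\chi_{i-1}$.
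\end{proof}

\end{document}
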